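\documentclass[11pt, a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A pencil of Jacobians with tame ramification and big Galois image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field, let $n\geq 1$, and let $\ell\nmid 2n$ be a prime that is unramified in $K$. We show that for infinitely many integers $t$, the Jacobian of
\[
y^2=t+4x-4x^{2n+1}
\]
has an $\ell$-torsion representation $G_K\rightarrow\GSp_{2n}(\F_\ell)$ that is surjective and everywhere tamely ramified. This gives a short proof, from textbook results only, of a theorem of Arias-de-Reyna and Kappen. Both the size of the image and the tameness at $\ell$ are read off from one configuration of $2n$ loops on the curve with $t=0$.
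\end{abstract}

\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $n$ over a number field $F$. For each prime $\ell$, the absolute Galois group of $F$ acts on the $\ell$-torsion of $A$ through a representation
\[
\rho_{A,\ell}\,:\,G_F\rightarrow\GSp(A[\ell](\overline F))\simeq\GSp_{2n}(\F_\ell).
\]
This note is about making $\rho_{A,\ell}$ surjective and, at the same time, trivial on all wild inertia groups. The question comes from the tame inverse Galois problem, since the kernel of such a representation cuts out a tame extension of $F$ with group $\GSp_{2n}(\F_\ell)$.

Arias-de-Reyna and Vila treated $n=1$ and $n=2$ over $\Q$ (cf.\ \cite{AV1}, \cite{AV2}). In arbitrary dimension, Arias-de-Reyna and Kappen proved the following result (\cite{AK}, Theorem 1.1):

\begin{thm}\label{mainthm}
Let $K$ be a number field and let $n\geq 1$. For every prime $\ell$ beyond a bound $\ell_0$ depending only on $K$ and $n$, one can find a finite extension $F/K$, unramified above $\ell$, and a principally polarized abelian variety $A/F$ of dimension $n$ for which $\rho_{A,\ell}$ is surjective and everywhere tamely ramified.
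\end{thm}

Their proof takes place on the Siegel moduli space. It uses Moret-Bailly's theorem on global points, Kisin's local constancy theorem \cite{Kisin}, Hall's open image theorem, and the classification of subgroups of $\GSp_{2n}(\F_\ell)$ containing a transvection. Bisatt and T.~Dokchitser \cite{BD} later obtained examples over $\Q$ by means of Mumford curves, under a hypothesis of Goldbach type.

The closest earlier work, and the simplest earlier argument known to us, is that of Bisatt \cite{Bisatt}. He obtains examples over $\Q$ for all $n$ and all odd $\ell$, unconditionally. He gets tameness at $\ell$ for a curve $y^2=x^d-1$ from a study of the endomorphism ring of its Jacobian and the theory of complex multiplication, and passes to nearby curves by Kisin's theorem. The other primes are controlled by good reduction and a bound of Serre and Tate. Surjectivity comes from A'Campo's theorem \cite{ACampo} on the monodromy of the family of all hyperelliptic curves, combined with the density form of Hilbert's irreducibility theorem. (He credits the endomorphism approach to V.~Dokchitser and the last step to a referee.)

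We keep Bisatt's plan, which is to take a Hilbert specialization close to a curve with a large automorphism, but we carry it out inside the single pencil
\[
C_t\,:\quad y^2=t+4x-4x^{2n+1}.
\]
The gain is that the automorphism is now a symmetry of the pencil, and that it permutes the singular fibers transitively. As a result, one elementary observation (Lemma \ref{looplem}) settles both halves of the problem: \emph{the rotates of one real oval of $C_0$ form a basis of homology, and any two of them cross exactly once.} These loops are the vanishing cycles of the pencil, and a few lines of linear algebra show that their transvections generate $\Sp_{2n}(\F_\ell)$. This replaces A'Campo's theorem. The oval is also a cyclic vector for the rotation, which forces wild inertia at $\ell$ to act trivially. This replaces the endomorphism ring and the theory of complex multiplication. For the remaining steps, the inverse function theorem and Hilbert's theorem in one variable suffice. We obtain Theorem \ref{mainthm} with $F=K$, for any $\ell_0$ exceeding the prime factors of $2n\cdot\mathrm{disc}(K)$.

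Several ingredients have a history of their own. Trinomial curves of this shape, and their reductions, were studied by Mori and by Zarhin (cf.\ \cite{Zarhin}). Katz showed that pencils $y^2=g(x)+t$ with $g$ a Morse polynomial have large monodromy (cf.\ \cite{Zhu}). Lemma \ref{grouplem} is a special case of known results on groups generated by transvections (cf.\ \cite{BH}). The commutation argument in Proposition \ref{tameprop} is an elementary form of the one in \cite{ST} and \cite{Bisatt}, and the perturbation that follows it is the usual argument of Krasner type. From \cite{AK} we take the remark that only primes dividing $|\GSp_{2n}(\F_\ell)|$ can be wild. No result of these papers is assumed below.

The note is organized as follows. Section \ref{surjsec} contains the linear algebra. In Section \ref{toolsec} we state the standard geometric and arithmetic facts that we use. Section \ref{pencilsec} studies the pencil, and Section \ref{proofsec} chooses the parameter $t$.

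\section{Surjectivity of symplectic representations}\label{surjsec}

Let $\ell$ be an odd prime and $V$ a finite-dimensional symplectic $\F_\ell$-vector space. For $v\in V$, put $T_v(w)=w+\langle w,v\rangle v$. The group $\Sp(V)$ is generated by its transvections (\cite{Artin}, Theorem 3.25), and over the prime field these are the powers of the $T_v$.

\begin{lem}\label{grouplem}
Let $(c_i)$ be a basis of $V$ with $\langle c_i,c_j\rangle\neq0$ for all $i\neq j$. Then the $T_{c_i}$ generate $\Sp(V)$.
\end{lem}

\begin{proof}
Let $G$ be the group they generate. Since $gT_vg^{-1}=T_{gv}$ for $g\in G$ and $T_{av}=T_v^{a^2}$ for $a\in\F_\ell$, it is enough to find a multiple of a basis vector in each $G$-orbit on $V$. Applying the powers of $T_{c_i}$ to $v$ shows that
\begin{equation}\label{move}
\langle v,c_i\rangle\neq 0\quad\Longrightarrow\quad v+\F_\ell\, c_i\subseteq Gv .
\end{equation}
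Call a vector \emph{minimal} if no vector in its orbit has fewer nonzero coordinates. By \eqref{move}, a minimal vector is orthogonal to every $c_i$ that occurs in it.

Suppose that $v=\sum a_rc_r$ is minimal and has two nonzero coordinates $a_i$ and $a_k$. Choose $j$ with $\langle v,c_j\rangle\neq0$; then $a_j=0$, so $j\neq i,k$. By \eqref{move}, the vectors $v\pm c_j$ lie in $Gv$. They are not orthogonal to $c_i$, so the vectors $w_\pm=v\pm c_j-a_ic_i$ lie in $Gv$ too. Both $w_+$ and $w_-$ are minimal, and $c_k$ occurs in both. Hence $0=\langle w_+-w_-,c_k\rangle=2\langle c_j,c_k\rangle$, a contradiction.
\end{proof}

\begin{lem}\label{multlem}
Let $A$ be a principally polarized abelian variety of dimension $n$ over a number field $K$ in which $\ell$ is unramified. If $\rho_{A,\ell}(G_K)$ contains $\Sp_{2n}(\F_\ell)$, then $\rho_{A,\ell}$ is surjective.
\end{lem}

\begin{proof}
By the Galois equivariance of the Weil pairing, the multiplier of $\rho_{A,\ell}$ is the cyclotomic character $G_K\to\F_\ell^\times$. This character is onto, because $\Q(\mu_\ell)$ is totally ramified at $\ell$ and so $K\cap\Q(\mu_\ell)=\Q$.
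\end{proof}

\section{Standard tools}\label{toolsec}

We regard $\overline\Q$ as a subfield of $\C$.

\subsection{Families of curves}\label{famsec}

Consider a smooth projective family of curves of genus $n$ over a base on which $\ell$ is invertible. Its relative Jacobian $J$ is a principally polarized abelian scheme, and $J[\ell]$ is finite \'etale of degree $\ell^{2n}$ over the base (\cite{BLR}, \S\S7.3 and 9.4). In particular, the $\ell$-torsion of the Jacobian of a curve over $\Q$ is unramified at each prime $p\neq\ell$ where the curve has good reduction.

Over $\C$, the $\ell$-torsion of the Jacobian of a curve $C$ is $H_1(C(\C),\F_\ell)$. This identification respects automorphisms and parallel transport in families, and it turns the Weil pairing into the intersection form. We compute monodromy with the Picard--Lefschetz formula (\cite{Lamotke}, \S6):

\begin{thm}\label{plthm}
Suppose that a proper holomorphic map from a smooth complex surface to a disc has exactly one critical point, which is nondegenerate. Then a simple loop around the critical value acts on $H_1$ of a smooth fiber by $w\mapsto w\pm\langle w,c\rangle c$, where $c$ is the class of the vanishing cycle.
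\end{thm}

Here, in local coordinates in which the map is $z_1^2+z_2^2$, the vanishing cycle in the fiber over a small $\varepsilon>0$ is the circle of real points.

\subsection{Specialization}

We need the inverse function theorem (\cite{Poonen}, Proposition 3.5.73) and Hilbert's irreducibility theorem (\cite{Serre}, Chapter 3), in the following forms.

\begin{thm}\label{iftthm}
An \'etale morphism of varieties over a finite extension $E$ of $\Q_\ell$ induces a local homeomorphism on $E$-points.
\end{thm}

\begin{thm}\label{hitthm}
Let $K$ be a number field, let $U\subseteq\mathbb A^1_K$ be open and nonempty, and let $X\to U$ be finite \'etale. Then every arithmetic progression $a+b\Z$, with $a,b\in\Z$ and $b\neq 0$, contains infinitely many $t\in U(K)$ such that $G_K$ and the \'etale fundamental group $\pi_1(U,\bar t)$ induce the same permutation group on $X_t(\overline K)$.
\end{thm}

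Hilbert's theorem is usually stated for the progression $\Z$. The substitution $t\mapsto a+bt$ gives the general case.

\section{Construction of the abelian varieties}\label{pencilsec}

Fix $n\geq1$ and a prime $\ell\nmid 2n$. Put
\[
f_t(x)=t+4x-4x^{2n+1},
\]
and let $C_t$ be the curve $y^2=f_t(x)$, completed as usual by one smooth point at infinity. Let $U\subseteq\mathbb A^1_\Q$ be the open set of those $t$ for which $f_t$ is separable; it contains $0$. Over $U$, the $C_t$ form a smooth projective family of genus $n$. We write $J\to U$ for its relative Jacobian.

Let $\zeta=e^{2\pi i/(4n)}$. The pencil has the symmetry
\begin{equation}\label{symmetry}
(x,y,t)\mapsto(\zeta^2x,\,\zeta y,\,\zeta^2t).
\end{equation}
It restricts to an automorphism $\alpha$ of $C_0$, which is defined over $\Q(\zeta)$ and satisfies $\alpha^{4n}=1$.

\subsection{The central fiber}

The double cover $x:C_0(\C)\to\mathbb P^1(\C)$ is branched at $0$, at $\infty$ and at the $2n$-th roots of unity. The preimage $\gamma$ of the segment $[0,1]$ is an oval of real points. Orient it, and let $c$ be its class in
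\[
V=H_1(C_0(\C),\F_\ell)=J_0[\ell](\overline\Q).
\]

\begin{lem}\label{looplem}
The classes $c_k=\alpha^kc$, for $0\leq k<2n$, form a basis of $V$, and $\langle c_j,c_k\rangle=\pm1$ for $j\neq k$.
\end{lem}

\begin{proof}
The loop $\alpha^k\gamma$ is the preimage of the segment $[0,\zeta^{2k}]$. These $2n$ segments form a star. Its complement in $\mathbb P^1(\C)$ is an open disc containing just one branch point, so the preimage of the complement is again an open disc. Thus the $2n$ loops form the $1$-skeleton of a cell decomposition of $C_0(\C)$, with $(0,0)$ as its only vertex. Their classes therefore span $V$, which has dimension $2n$.

Two of the loops meet only at $(0,0)$. There $y$ is a local coordinate, in which $\alpha^k\gamma$ is the line $\zeta^k\mathbb R$. These $2n$ lines are distinct, so the crossing is transverse.
\end{proof}

\subsection{Big monodromy}

\begin{prop}\label{monoprop}
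For each $t\in U(\C)$, the monodromy group of the covering $J[\ell](\C)\to U(\C)$ at $t$ is $\Sp(J_t[\ell](\C))$.
\end{prop}

\begin{proof}
As $U(\C)$ is connected, we may take $t=0$. The affine parts of the $C_t$ are the level curves of $h(x,y)=y^2+4x^{2n+1}-4x$, and the pencil is smooth along the section at infinity. Put $\xi=(2n+1)^{-1/(2n)}\in(0,1)$ and $\tau=h(\xi,0)<0$. The critical points of $h$ are the $2n$ points $(\zeta^{2k}\xi,0)$. They are nondegenerate, and their critical values $\zeta^{2k}\tau$ are distinct.

On the real half-plane $x\geq0$, the function $h$ is strictly convex, with its minimum at $(\xi,0)$. So as $t$ decreases from $0$ to $\tau$, the real points of $C_t$ in this half-plane form an oval, which starts as $\gamma$ and shrinks to $(\xi,0)$. Hence $\gamma$ is the vanishing cycle along the segment from $0$ to $\tau$, a segment which contains no other critical value. By the symmetry \eqref{symmetry}, $\alpha^k\gamma$ is the vanishing cycle along the segment from $0$ to $\zeta^{2k}\tau$.

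By Theorem \ref{plthm}, the monodromy group, which is a subgroup of $\Sp(V)$, contains every $T_{c_k}$. By Lemmas \ref{looplem} and \ref{grouplem}, it equals $\Sp(V)$.
\end{proof}

\subsection{Congruence conditions giving tameness}

\begin{prop}\label{tameprop}
There is an $N\geq1$ such that every $t\in\ell^N\Z$ lies in $U(\Q)$ and has $\Q(J_t[\ell])/\Q$ tamely ramified at $\ell$.
\end{prop}

\begin{proof}
First let $t=0$, and let $\sigma$ be the automorphism of $V$ given by an element of a wild inertia group at $\ell$. Since $\Q(\zeta)$ is unramified at $\ell$, the map $\sigma$ commutes with $\alpha$. By Lemma \ref{looplem}, we can write $\sigma c=P(\alpha)c$ with $P\in\F_\ell[X]$. Then $\sigma$ and $P(\alpha)$ agree on every $\alpha^kc$, so $\sigma=P(\alpha)$. Now $\alpha$ has order prime to $\ell$, so it is semisimple, and hence so is $\sigma$. But $\sigma$ has $\ell$-power order, so it is also unipotent. Thus $\sigma=1$.

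The field $E=\Q_\ell(J_0[\ell])$ is therefore tame over $\Q_\ell$. In $J[\ell](E)$, choose disjoint open neighborhoods of the $\ell^{2n}$ points above $0$. By Theorem \ref{iftthm}, their images in $U(E)$ all contain $\ell^N\Z$ for some $N$. For $t\in\ell^N\Z$, the fiber $J_t[\ell]$ then has $\ell^{2n}$ points over $E$, which means that $\Q_\ell(J_t[\ell])\subseteq E$.
\end{proof}

\begin{lem}\label{goodlem}
Let $t\in\Z\cap U(\Q)$. Then $C_t$ has good reduction
\begin{enumerate}
\item at each odd prime $p$ that divides exactly one of $t$ and $n$;
\item at $2$, if $t\equiv1\pmod 4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Modulo $p$, the polynomial $f_t$ keeps its degree, and it is separable. Indeed, if $p\mid t$ then $f_t\equiv4x(1-x^{2n})$ with $p\nmid 2n$, while if $p\mid n$ then $f_t-xf_t'\equiv t\not\equiv0$.

(ii) Write $t=4s+1$ and $y=2z+1$. The equation becomes $z^2+z=s+x-x^{2n+1}$, which is smooth modulo $2$. In the coordinates $u=1/x$, $w=z/x^{n+1}$ it reads $w^2+u^{n+1}w=su^{2n+2}+u^{2n+1}-u$, so the reduction is also smooth at the point at infinity $u=w=0$.
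\end{proof}

\section{Proof of the main result}\label{proofsec}

Theorem \ref{mainthm} follows from the next statement, on taking $F=K$ and $A=J_t\otimes_\Q K$.

\begin{thm}\label{mainthm2}
Let $K$ be a number field, let $n\geq1$, and let $\ell\nmid 2n$ be a prime that is unramified in $K$. Then for infinitely many $t\in\Z$, the representation $\rho_{J_t,\ell}:G_K\to\GSp_{2n}(\F_\ell)$ is surjective and everywhere tamely ramified.
\end{thm}

\begin{proof}
Take $N$ as in Proposition \ref{tameprop}, and let $m$ be the product of the primes that divide $|\GSp_{2n}(\F_\ell)|$ but not $2n$. Since $4n$ and $\ell^Nm$ are coprime, the conditions
\[
t\equiv1\pmod{4n},\qquad t\equiv0\pmod{\ell^Nm}
\]
define an arithmetic progression.

For every $t$ in this progression, $\Q(J_t[\ell])/\Q$ is tame at every prime $p$. For $p=\ell$, this is Proposition \ref{tameprop}. If $p\neq\ell$ divides $2nm$, then $C_t$ has good reduction at $p$ by Lemma \ref{goodlem}, so $p$ is unramified. Any other $p$ does not divide $|\GSp_{2n}(\F_\ell)|$, so the wild inertia groups at $p$, being pro-$p$, act trivially. Each wild inertia group of $G_K$ lies in one of $G_\Q$, so $\rho_{J_t,\ell}$ is everywhere tame over $K$ as well.

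Now apply Theorem \ref{hitthm} to this progression and to the covering $J[\ell]_K\to U_K$. The image of $\pi_1(U_K,\bar t)$ contains the topological monodromy group, which is $\Sp_{2n}(\F_\ell)$ by Proposition \ref{monoprop}. Hence $\rho_{J_t,\ell}(G_K)\supseteq\Sp_{2n}(\F_\ell)$ for infinitely many $t$ in the progression. For these $t$, the representation is surjective by Lemma \ref{multlem}.
\end{proof}

\begin{rem}
Two known statements that go beyond Theorem \ref{mainthm} are not reproved here. Over $\Q$, Bisatt's theorem also covers the odd primes $\ell$ dividing $n$. And \cite{AK}, Theorem 5.2, shows that the examples are Zariski dense in the moduli space when $F$ is allowed to vary, which a single pencil cannot give for $n\geq2$.
\end{rem}

\end{document}
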